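\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{que}[theo]{Question}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\ki}{\mathcal I}
\newcommand{\kh}{\mathcal H}
\newcommand{\kj}{\mathcal J}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gq}{\mathfrak q}
\newcommand{\MJ}{\mathrm{MJ}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ord}{ord}
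\DeclareMathOperator{\mld}{mld}

\title[K\"ahler differentials on Mather--Jacobian singularities]{Vanishing of torsion and cotorsion for K\"ahler differentials on Mather--Jacobian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sheaf of K\"ahler differentials is torsionfree on Mather--Jacobian canonical singularities and reflexive on Mather--Jacobian terminal singularities, in every dimension and codimension. In particular, it is torsionfree on every variety whose jet schemes are irreducible.

Both statements follow from a depth estimate for K\"ahler forms of all degrees, which we obtain by studying the singularities of the symbolic normal cone. For smooth projective varieties defined by equations of small degree, the same method shows that all infinitesimal neighbourhoods are projectively normal.
\end{abstract}

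\maketitle

\section{Introduction}

Let $X$ be an irreducible complex variety of dimension $n$, with sheaf of K\"ahler differentials $\Omega_X$, and put $\Omega^p_X=\Lambda^p\Omega_X$. The kernel and the cokernel of $\Omega_X\to\Omega_X^{\vee\vee}$ are called the \emph{torsion} and the \emph{cotorsion} of $\Omega_X$. For local complete intersections they are well understood.

\begin{theo}[{\cite[Proposition 9.7, Corollary 9.8]{Kunz}}]\label{kunz}
If $X$ is a normal local complete intersection, then $\Omega_X$ is torsionfree. It is reflexive exactly when $X$ is smooth in codimension two.
\end{theo}

Greb and Rollenske \cite{GR} asked whether $\Omega_X$ is torsionfree, or even reflexive, whenever the singularities of $X$ are mild. One motivation was that the extension theorems of \cite{GKKP} concern $\Omega_X^{\vee\vee}$ rather than $\Omega_X$. They showed that the answer is negative if mildness is measured by the usual discrepancies: Gorenstein terminal singularities can have both torsion and cotorsion. This leaves the following problem.

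\begin{que}\label{quest}
Is there a condition on discrepancies which excludes torsion and cotorsion on arbitrary varieties?
\end{que}

We show that the Mather--Jacobian discrepancies of de Fernex--Docampo \cite{dFD} and Ishii \cite{Ishii} give such a condition. For a prime divisor $E$ on a resolution $X'\to X$, the \emph{Mather--Jacobian log discrepancy} is the integer
\[
a_{\MJ}(E;X)=1+\ord_E\Fitt_0(\Omega_{X'/X})-\ord_E\Fitt_n(\Omega_X).
\]
Let $\mu(X)$ be its infimum over all $E$ with centre in $\Sing X$. Then $X$ is \emph{MJ-log canonical}, \emph{MJ-canonical} or \emph{MJ-terminal} if $\mu(X)$ is at least $0$, $1$ or $2$, respectively. On normal local complete intersections these are the usual notions. On other $\IQ$-Gorenstein varieties they are stronger, but they also apply when $K_X$ is not $\IQ$-Cartier; see \cite{EI}.

\begin{theo}\label{main}
Let $X$ be a complex variety.
\begin{enumerate}
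\item If $X$ is MJ-canonical, then $\Omega_X$ is torsionfree.
\item If $X$ is MJ-terminal, then $\Omega_X$ is reflexive and $\Omega_X^2$ is torsionfree.
\end{enumerate}
\end{theo}

Thus for a resolution $\pi\colon X'\to X$ of an MJ-terminal variety, the pull-back $\Omega_X\to\pi_*\Omega_{X'}$ is an isomorphism without any passage to the reflexive hull. Furthermore, if $\rho_m\colon J_mX\to X$ denotes the $m$th jet scheme, then
\[
\mu(X)=\inf_{m\geq 0}\bigl((m+1)n-\dim\rho_m^{-1}(\Sing X)\bigr)
\]
by \cite[Section 2]{EI}. Hence \emph{$\Omega_X$ is torsionfree whenever all jet schemes of $X$ are irreducible.}

The proof of Theorem \ref{kunz} uses a locally free resolution of $\Omega_X$ of length one, which is not available here. Our substitute works for a larger class of singularities. A \emph{$\IQ$-ideal} on a smooth variety $A$ is a finite formal product $\ga=\prod\ga_j^{t_j}$ of non-zero ideals with rational exponents $t_j\geq0$. We write $a(E;A,\ga)=a(E;A)-\sum t_j\ord_E\ga_j$ for the log discrepancy of a divisor $E$ over $A$.

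\begin{defn}\label{centre}
Let $X\subsetneq A$ be a closed subvariety of a smooth affine variety, and let $E_X$ be the divisor over $A$ whose valuation is the order of vanishing at the generic point of $X$. We call $X$ an \emph{ordinary plt centre} of $(A,\ga)$ if $a(E_X;A,\ga)=0$ and $a(E;A,\ga)>0$ for every other divisor $E$ over $A$.
\end{defn}

Let $I$ be the ideal of $X$ and let $I^{(m)}$ be its symbolic powers. The \emph{symbolic normal cone} of $X$ is
\[
\psi\colon G=\Spec\bigoplus_{m\geq0}I^{(m)}/I^{(m+1)}\longrightarrow X .
\]

\begin{theo}\label{general}
Let $X$ be an ordinary plt centre of $(A,\ga)$ with singular locus $T\neq\emptyset$. Then $G$ is a Gorenstein variety with canonical singularities, and $\Sing G=\psi^{-1}(T)$. If $h$ is the codimension of $\Sing G$ in $G$, then
\begin{align*}
H^i_T\bigl(I^{(m)}/I^{(m+1)}\bigr)&=0\quad\text{for $i<h$ and all $m\geq 0$},\\
H^i_T\bigl(\Omega_X^p\bigr)&=0\quad\text{for $i+p<h$}.
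\end{align*}
In particular, $\Omega^p_X$ is torsionfree for $p\leq h-1$ and reflexive for $p\leq h-2$. Moreover,
\begin{enumerate}
\item $h\geq2$;
\item $h\geq\min\{\mu(X),3\}+1$;
\item $h\geq\lambda+1$ for every rational $\lambda>0$ such that $(A,\ga\cdot\gb^\lambda)$ is log canonical, where $\gb\subset\ko_A$ is the ideal of $T$.
\end{enumerate}
\end{theo}

For a local complete intersection, $G$ is a vector bundle over $X$ and $h$ is the codimension of $T$. The estimate for $\Omega_X^p$ then takes its classical form, compare \cite{Greuel}.

For cones, torsion in $\Omega_X$ is related to the projective normality of the first infinitesimal neighbourhood by \cite[Proposition 1.4]{Wahl} and \cite{GR}. Theorem \ref{general} controls all infinitesimal neighbourhoods at once.

\begin{theo}\label{cones}
Let $Y\subset\IP^{N-1}$ be a smooth non-linear variety of codimension $c$, whose ideal sheaf $\ki$ is generated by forms of degrees $d_1\geq d_2\geq\dots\geq d_s$. Assume that $\sigma=d_1+\dots+d_c<N$. Then
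\[
H^i\bigl(\IP^{N-1},\ki^k(j)\bigr)=0\qquad\text{for all $k\geq1$, $j\in\IZ$ and $1\leq i\leq N-\sigma$}.
\]
On the affine cone $X$ over $Y$, the sheaf $\Omega_X^p$ is torsionfree for $p\leq N-\sigma$ and reflexive for $p<N-\sigma$.
\end{theo}

The vanishing for $k=1$ is due to Bertram, Ein and Lazarsfeld \cite{BEL}. For higher powers their theorem covers the twists $j\geq(k-1)d_1+\sigma-N+1$. Table \ref{tab} lists some examples, which are discussed in Section \ref{examples}.

\begin{table}[ht]
\caption{Some cones. A dash means that no assertion is made.}\label{tab}
\begin{center}\small
\begin{tabular}{lclccc}
cone over & $\dim$ & type & $h\geq$ & torsion & cotorsion\\
\hline
twisted cubic & 2 & MJ-log canonical & -- & yes & yes\\
$LG(3,6)\subset\IP^{13}$ & 7 & MJ-log canonical & -- & yes & --\\
conic & 2 & MJ-canonical & 2 & no & yes\\
$v_2(\IP^r)$ & $r+1$ & ordinary plt centre & 2 & no & yes\\
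$\IP^1\times\IP^r\subset\IP^{2r+1}$ & $r+2$ & MJ-terminal & 3 & no & no\\
spinor tenfold in $\IP^{15}$ & 11 & MJ-terminal & 7 & no & no\\
Cayley plane in $\IP^{26}$ & 17 & MJ-terminal & 8 & no & no
\end{tabular}
\end{center}
\end{table}

\begin{rem}
Neither hypothesis in Theorem \ref{main} can be lowered by one step, and the inequality $\sigma<N$ in Theorem \ref{cones} is sharp; see Section \ref{sharp}. Our conditions are sufficient but not necessary: a normal hypersurface has torsionfree differentials however bad its discrepancies are.

We prove the inequality $h\geq\mu(X)+1$ only for $\mu(X)\leq3$. In general it would follow from Shokurov's conjecture that a singular point of an $h$-dimensional variety has minimal log discrepancy at most $h-1$. The weaker upper bound $h$ is the subject of a recent preprint of Landi \cite{Landi}. Combined with \eqref{slice} below it gives $h\geq\mu(X)$. None of our results depends on it.
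\end{rem}

The use of associated graded rings to control conormal modules is classical in commutative algebra; see \cite{Huneke, HSV} for ordinary powers. The degeneration attached to a plt blow-up is a standard tool for divisors centred at a point, see for example \cite{LX}. We apply it to $E_X$. The step which links it to differentials is the determination of $\Sing G$ in Proposition \ref{singG}.

\section{The symbolic normal cone}\label{cone}

Let $A=\Spec S$ be smooth of dimension $N$, and let $X\subset A$ be a subvariety of codimension $c=N-n\geq1$ with ideal $I$ and singular locus $T$. Put $\nu=\ord_{E_X}$. Then $I^{(m)}=\{f\in S:\nu(f)\geq m\}$ for $m\in\IZ$, and $a(E_X;A)=c$. We use the terminology of \cite{KM}, except that $a(\,\cdot\,)$ always denotes the \emph{log} discrepancy. The symbol $\mld(W;\,\cdot\,)$ stands for the infimum of the log discrepancies of divisors with centre in a closed set $W$.

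Consider the graded algebra
\[
\mathcal R=\bigoplus_{m\in\IZ}I^{(m)}u^{-m}\subset S[u,u^{-1}].
\]

\begin{lem}\label{fg}
If $X$ is an ordinary plt centre of $(A,\ga)$, then $\mathcal R$ is finitely generated.
\end{lem}

\begin{proof}
For $c=1$ the ideal $I$ is invertible and there is nothing to prove. Let $c\geq2$ and choose a rational number $0<\varepsilon<1/c$. The pair $(A,\ga^{1-\varepsilon})$ is klt, and $E_X$ has log discrepancy $\varepsilon c<1$. Replacing each factor of $\ga$ by the average of the divisors of sufficiently many general members, we obtain a klt pair $(A,\Delta)$ with $a(E_X;A,\Delta)<1$.

By \cite[Corollary 1.4.3]{BCHM} such a divisor can be extracted: there is a projective birational morphism $\pi\colon\widetilde A\to A$, with $\widetilde A$ normal and $\IQ$-factorial, whose only exceptional divisor is $E_X$. Let $H$ be an effective $\pi$-ample divisor. As $A$ is smooth, $\pi_*H$ is Cartier, and $H-\pi^*\pi_*H=-bE_X$ with $b\geq0$. Since $\pi$ is not finite, we have $b>0$, so $-E_X$ is $\pi$-ample. Therefore
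\[
\bigoplus_{m\geq0}H^0\bigl(\widetilde A,\ko(-mE_X)\bigr)=\bigoplus_{m\geq0}I^{(m)}
\]
is finitely generated. Adjoining $u$ gives $\mathcal R$.
\end{proof}

From now on we assume that $\mathcal R$ is finitely generated, and we put $Z=\Spec\mathcal R$. The ring $\mathcal R$ is the intersection of $S[u,u^{-1}]$ with the ring of the valuation $\sum f_ju^j\mapsto\min_j(\nu(f_j)+j)$. Hence $Z$ is a normal variety of dimension $N+1$. The quotient $\mathcal R/u\mathcal R$ is the graded ring of $\nu$, which is a domain. So $G=\{u=0\}$ is a prime Cartier divisor on $Z$.

The natural morphism $\varphi\colon Z\to A\times\IA^1$ restricts to an isomorphism over $\{u\neq0\}$. Over $A\setminus T$ it is the usual deformation to the normal bundle. There, if $x_1,\dots,x_n,y_1,\dots,y_c$ are local coordinates on $A$ with $I=(y_1,\dots,y_c)$, then
\begin{equation}\label{coord}
x_1,\dots,x_n,\quad y_1/u,\dots,y_c/u,\quad u
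\end{equation}
are coordinates on $Z$. Thus $Z$ and $G$ are smooth outside $\psi^{-1}(T)$. This set has codimension at least two in $Z$, since it is a proper closed subset of $G$. Computing the Jacobian of $\varphi$ in the coordinates \eqref{coord}, we get
\begin{equation}\label{KZ}
K_Z=\varphi^*K_{A\times\IA^1}+cG .
\end{equation}
In particular, $K_Z$ is Cartier.

\begin{prop}\label{plt}
If $X$ is an ordinary plt centre of $(A,\ga)$, then $(Z,G)$ is plt, $G$ is Gorenstein with canonical singularities, and $X$ is normal.
\end{prop}

\begin{proof}
Write $\ga=\prod\ga_j^{t_j}$. By the definition of $\mathcal R$ we have $\ga_j\ko_Z=u^{\nu(\ga_j)}\ga_j'$ for an ideal $\ga'_j\subset\ko_Z$. Put $\ga'=\prod(\ga_j')^{t_j}$. The condition $a(E_X;A,\ga)=0$ means that $\sum t_j\nu(\ga_j)=c$. Hence \eqref{KZ} gives
\begin{equation}\label{crepant}
a(F;Z,G)\geq a(F;Z,G)-\ord_F\ga'=a\bigl(F;A\times\IA^1,\ga\cdot(u)\bigr)
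\end{equation}
for every divisor $F$ over $Z$.

Let $B\to A$ be a log resolution of $\ga$ on which $E_X$ appears, and let $(B,\Gamma)$ be the crepant pull-back of $(A,\ga)$. The coefficient of $E_X$ in $\Gamma$ is $1$, and all other coefficients are smaller. The crepant pull-back of $(A\times\IA^1,\ga\cdot(u))$ to $B\times\IA^1$ is given by the simple normal crossing divisor $\Gamma\times\IA^1+B\times\{0\}$. So the right-hand side of \eqref{crepant} is non-negative, and it can vanish only if the centre of $F$ on $B\times\IA^1$ is one of
\[
E_X\times\IA^1,\qquad B\times\{0\},\qquad E_X\times\{0\}.
\]
None of these sets maps into $T\subset A$. Therefore $a(F;Z,G)>0$ if the centre of $F$ lies in $\psi^{-1}(T)$. Elsewhere $Z$ and $G$ are smooth, so $(Z,G)$ is plt.

It follows that $Z$ is klt, hence Cohen--Macaulay, and that $G$ is normal and klt \cite[5.22, 5.50, 5.51]{KM}. Since $K_Z$ and $G$ are Cartier, $G$ is Gorenstein and therefore canonical. Finally, $S/I$ is the degree zero part of the normal graded domain $\mathcal R/u\mathcal R$, so it is normal.
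\end{proof}

The next statement involves no assumption on discrepancies.

\begin{prop}\label{singG}
If $X$ is normal and $\mathcal R$ is finitely generated, then $\Sing G=\psi^{-1}(T)$.
\end{prop}

\begin{proof}
We have seen that $\Sing G\subset\psi^{-1}(T)$. Let $z\in G$ be a smooth closed point. We must show that $X$ is smooth at $x=\psi(z)$.

Since $G$ is Cartier, $Z$ is smooth at $z$. Let $C$ be the stalk of $\Omega_{Z/A\times\IA^1}$ at $z$. As $\varphi$ is birational, the sequence
\[
0\to(\varphi^*\Omega_{A\times\IA^1})_z\to\Omega_{Z,z}\to C\to0
\]
is exact, and its first two terms are free of rank $N+1$. The support of $C$ is contained in $G$. By \eqref{coord}, at the generic point of $G$ the module $C$ is killed by $u$ and has rank $c$ over $\ko_G$. Thus $C$ is a non-zero module of projective dimension one over $\ko_{Z,z}$. It is Cohen--Macaulay of dimension $N$, and $(u)$ is its only associated prime.

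The submodule $uC$ vanishes at this prime, so $uC=0$. By base change $C=(\Omega_{G/A})_z$. It is a maximal Cohen--Macaulay module over the regular ring $\ko_{G,z}$, hence free of rank $c$.

Consequently the submodule of $\Omega_{G,z}$ generated by the differentials $df$, $f\in\ko_{X,x}$, is a free direct summand of rank $n$. Choose $x_1,\dots,x_n\in\gm_{X,x}$ whose differentials form a basis of it. They extend to a regular system of parameters $x_1,\dots,x_n,w_1,\dots,w_c$ of $\ko_{G,z}$. Every $f\in\ko_{X,x}$ satisfies $\partial f/\partial w_j=0$ for all $j$. Since the characteristic is zero, the expansion of $f$ at $z$ involves only the $x_i$. We obtain a surjection
\[
\widehat\ko_{X,x}\longrightarrow\IC[[x_1,\dots,x_n]].
\]
The source is a domain of dimension $n$ because $X$ is normal. So the map is an isomorphism.
\end{proof}

\section{Depth of K\"ahler differentials}\label{depth}

In this section we prove Theorems \ref{general} and \ref{main}. Mather--Jacobian discrepancies enter through inversion of adjunction.

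\begin{theo}[{\cite[Theorem 4.10]{dFD}, \cite[Proposition 3.10]{Ishii}}]\label{ioa}
Let $X$ be a subvariety of codimension $c$ in a smooth variety $A$, with ideal $I$. Let $W\subsetneq X$ be closed, let $\gb\subset\ko_A$ be an ideal not contained in $I$, and let $\lambda\geq0$. Then
\[
\mld(W;A,I^c\cdot\gb^\lambda)=\inf_E\bigl(a_{\MJ}(E;X)-\lambda\ord_E(\gb\ko_X)\bigr),
\]
where $E$ runs through the divisors over $X$ with centre in $W$.
\end{theo}

For the next two propositions let $X$ be an ordinary plt centre of $(A,\ga)$ with $T\neq\emptyset$. By Section \ref{cone}, $G$ is Gorenstein and canonical, and $\Sing G=\psi^{-1}(T)$. Let $h$ be the codimension of this set in $G$.

\begin{prop}\label{vanishing}
We have $H^i_T(I^{(m)}/I^{(m+1)})=0$ for $i<h$ and all $m\geq 0$, and $H^i_T(\Omega_X^p)=0$ for $i+p<h$.
\end{prop}

\begin{proof}
Write $G_m=I^{(m)}/I^{(m+1)}$. Since $G$ is affine and Cohen--Macaulay,
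\[
\bigoplus_{m\geq0}H^i_T(G_m)=H^i_{\psi^{-1}(T)}(\ko_G)=0\qquad\text{for $i<h$}.
\]

Now fix $p<h$. Derivations of $S$ map $I^{(m)}$ into $I^{(m-1)}$, so the modules $I^{(p-j)}\Omega_A^j$, $j\geq0$, form a subcomplex $F^p$ of the de Rham complex of $A$. The quotient $K=F^p/F^{p+1}$ is a complex of $\ko_X$-modules with linear differentials,
\[
K\colon\quad 0\to G_p\to G_{p-1}\otimes\Omega^1_A\to\dots\to G_1\otimes\Omega_A^{p-1}\to G_0\otimes\Omega_A^p\to0,
\]
which we place in degrees $-p,\dots,0$. By the conormal sequence, $\kh^0(K)=\Omega_X^p$.

On $X\setminus T$ we have $G_m=\Sym^m(I/I^2)$, and $K$ is the Koszul complex of the subbundle $I/I^2\subset\Omega_A|_X$. In characteristic zero it is a resolution of $\Omega^p_X$. Hence $\kh^j(K)$ is supported on $T$ for $j<0$.

The modules $\Omega_A^j$ are locally free, so the local cohomology of every term of $K$ vanishes in degrees less than $h$. It follows that the local hypercohomology satisfies
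\[
\mathbb H^i_T(K)=0\qquad\text{for $i<h-p$}.
\]
Suppose that $\kh^j(K)\neq0$ for some $j<0$, and take $j$ minimal. Then $\mathbb H^j_T(K)=H^0_T(\kh^j(K))=\kh^j(K)\neq0$, although $j<h-p$. This is impossible, so $K$ is a resolution of $\Omega_X^p$ on all of $X$. The second assertion follows.
\end{proof}

\begin{prop}\label{bounds}
The number $h$ satisfies inequalities (1)--(3) of Theorem \ref{general}.
\end{prop}

\begin{proof}
Inequality (1) holds because $G$ is normal. For the others, put $W=\Sing G$ and $\mu=\mu(X)$. We use the easy direction of adjunction \cite[17.2]{Flips}: if an ideal $\gb$ does not vanish identically on $G$, then
\begin{equation}\label{adj}
\mld(W;G,\gb^\lambda)\geq\mld(W;Z,G,\gb^\lambda).
\end{equation}
It follows by restricting to the strict transform of $G$ a log resolution of $Z$ on which the preimage of $W$ is a divisor.

Let $V$ be the intersection of the affine variety $G$ with $N-h$ general hyperplanes. It has dimension $h$ and meets $W$ in a non-empty finite set. Fix $v\in V\cap W$. Then $v$ is a singular point of $V$, since otherwise $G$ would be smooth at $v$. By Bertini's theorem and adjunction, a log resolution of $G$, of $W$ and of any given ideal restricts to one of $V$ with the same coefficients. So $V$ is Gorenstein and canonical, and non-negative lower bounds for minimal log discrepancies along $W$ remain valid at $v$.

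\emph{Proof of (2).} By (1) we may assume that $\mu\geq2$. The subvariety $X\times\{0\}\subset A\times\IA^1$ has codimension $c+1$ and ideal $(I,u)$. Since $I\subset u\mathcal R$, we have $(I,u)\ko_Z=\ko_Z(-G)$. Hence \eqref{KZ} gives
\[
a(F;Z,G)=a\bigl(F;A\times\IA^1,(I,u)^{c+1}\bigr)
\]
for every divisor $F$ over $Z$. If the centre of $F$ lies in $W$, then its centre on $A\times\IA^1$ lies in $T\times\{0\}$. By Theorem \ref{ioa}, applied to this embedding of $X$, the right-hand side is at least $\mu$. With \eqref{adj} we obtain
\begin{equation}\label{slice}
\mld(v;V)\geq\mld(W;G)\geq\mu .
\end{equation}
In particular $V$ is terminal at $v$. Terminal surfaces are smooth, so $h\geq3$. If $h=3$, then $v$ is an isolated compound Du Val singularity \cite{Reid}. Such a point has minimal discrepancy $1$ by \cite{Mark}, that is, $\mld(v;V)=2$. Thus $\mu\geq3$ implies $h\geq4$.

\emph{Proof of (3).} As $(A,\ga\cdot\gb^\lambda)$ is log canonical, so is $(A\times\IA^1,\ga\cdot\gb^\lambda\cdot(u))$. By \eqref{crepant} and \eqref{adj} we get $\mld(W;G,\gb^\lambda)\geq0$. Let $\gm$ be the maximal ideal of $R=\ko_{V,v}$. Since $\gb R\subset\gm$, we conclude that
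\[
a(E;V)\geq\lambda\ord_E\gm\qquad\text{for every divisor $E$ over $V$ with centre $v$}.
\]
Suppose that $\lambda>h-1$. Then the multiplier ideal $\kj(\gm^{h-1})$ equals $R$. Let $\gq\subset\gm$ be a reduction generated by $h$ elements. The ideals $\gq$ and $\gm$ have the same multiplier ideals. Skoda's theorem on the $h$-dimensional variety $V$ \cite[Variant 9.6.39]{Laz} says that $\kj(\gq^h)=\gq\cdot\kj(\gq^{h-1})$. Hence
\[
\gm=\gm\cdot\kj(\gm^{h-1})\subset\kj(\gm^h)=\gq\cdot\kj(\gm^{h-1})=\gq .
\]
So $R$ is regular, which contradicts the choice of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Combine Lemma \ref{fg} with Propositions \ref{plt}, \ref{singG}, \ref{vanishing} and \ref{bounds}. Since $X$ is normal and $\Omega_X^p$ is locally free outside $T$, the torsion and the cotorsion of $\Omega_X^p$ are $H^0_T(\Omega_X^p)$ and $H^1_T(\Omega_X^p)$.
\end{proof}

\begin{lem}\label{MJcentre}
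If $X\subset A$ is MJ-canonical of codimension $c\geq 1$, then it is an ordinary plt centre of $(A,I^c)$.
\end{lem}

\begin{proof}
A divisor over $A$ with centre in $T$ has log discrepancy at least $\mu(X)\geq1$ by Theorem \ref{ioa}. Over $A\setminus T$, the blow-up of $X$ is a log resolution, and the crepant boundary on it is the smooth divisor $E_X$ with coefficient one. Hence $E_X$ has log discrepancy zero and all other divisors have positive log discrepancy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statements are local, so we may assume that $X$ is a singular closed subvariety of a smooth affine variety. By Lemma \ref{MJcentre}, Theorem \ref{general} applies. It gives $h\geq2$ if $X$ is MJ-canonical and $h\geq3$ if $X$ is MJ-terminal.
\end{proof}

\section{Examples: Cones over projective varieties}\label{examples}

We first treat cones defined by equations of small degree. We then turn to the Veronese cones of \cite{GR}, and finally show that our bounds are sharp.

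\subsection{Equations of small degree}

Let $Y\subset\IP^{N-1}$, $c$ and $\sigma$ be as in Theorem \ref{cones}, for the moment without any restriction on $\sigma$. Let $X\subset A=\IA^N$ be the cone over $Y$. Its only singular point is the vertex, whose ideal we denote by $\gm$.

\begin{lem}\label{conedisc}
Every divisor $E$ over $X$ centred at the vertex satisfies $a_{\MJ}(E;X)\geq(N-\sigma)\ord_E\gm$. In particular, $X$ is MJ-log canonical, MJ-canonical or MJ-terminal if $N-\sigma$ is at least $0$, $1$ or $2$, respectively.
\end{lem}

\begin{proof}
The blow-up $\widetilde X\to X$ of the vertex is the total space of $\ko_Y(-1)$. We identify its exceptional divisor with $Y$, so that $\ord_E\gm=\ord_EY$. Locally the map to $\IA^N$ has the form $(t,z)\mapsto t\,\xi(z)$, where $\xi$ and its $n-1$ partial derivatives are linearly independent. Therefore
\[
\Fitt_0(\Omega_{\widetilde X/X})=\ko_{\widetilde X}\bigl(-(n-1)Y\bigr).
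\]
At each point of $Y$, some $c$ of the given equations have independent differentials. Thus some $c\times c$ minor of their Jacobian matrix does not vanish at this point. The minor is homogeneous of degree at most $\sigma-c$, and hence
\[
\Fitt_n(\Omega_X)\cdot\ko_{\widetilde X}\supset\ko_{\widetilde X}\bigl(-(\sigma-c)Y\bigr).
\]
Since $(\widetilde X,Y)$ is log canonical, $a(E;\widetilde X)\geq\ord_EY$. By the chain rule,
\[
a_{\MJ}(E;X)\geq a(E;\widetilde X)+(n-1-\sigma+c)\ord_EY\geq(N-\sigma)\ord_EY .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
By Lemmas \ref{conedisc} and \ref{MJcentre}, $X$ is an ordinary plt centre of $(A,I^c)$. By Lemma \ref{conedisc} and Theorem \ref{ioa}, the pair $(A,I^c\cdot\gm^{N-\sigma})$ is log canonical. So Theorem \ref{general} gives $h\geq N-\sigma+1$, which proves the assertions on $\Omega^p_X$.

Induction on $k$ also gives $H^i_\gm(S/I^{(k)})=0$ for $i\leq N-\sigma$. As $Y$ is smooth, the sheaf associated with $I^{(k)}$ is $\ki^k$. For $1\leq i\leq N-2$ we have
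\[
\bigoplus_{j\in\IZ}H^i\bigl(\IP^{N-1},\ki^k(j)\bigr)=H^{i+1}_\gm\bigl(I^{(k)}\bigr)=H^i_\gm\bigl(S/I^{(k)}\bigr).
\]
This covers the required range, because $\sigma\geq2$ for non-linear $Y$.
\end{proof}

The Segre variety $\IP^1\times\IP^r$, the spinor tenfold and the Cayley plane are cut out by quadrics. For them $(N,c)$ equals $(2r+2,r)$, $(16,5)$ and $(27,10)$, which gives the last three rows of Table \ref{tab}.

\subsection{Veronese cones}

Let $X_{r,d}$ be the cone over the $d$th Veronese embedding of $\IP^r$, where $r\geq1$ and $d\geq2$. By \cite{GR}, its sheaf of differentials always has cotorsion, and it has torsion exactly when $d\geq3$. An MJ-canonical singularity of dimension $n$ has embedding dimension at most $2n-1$ \cite[Section 3]{EI}, so $X_{r,2}$ is not MJ-canonical for $r\geq2$. The wider class of Definition \ref{centre}, however, matches the result of \cite{GR} exactly.

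\begin{prop}
The cone $X_{r,d}$ is an ordinary plt centre for some $\IQ$-ideal if and only if $d=2$.
\end{prop}

\begin{proof}
For $d\geq3$ this is excluded by Theorem \ref{general} and the existence of torsion.

The cone $X_{r,2}$ is the locus of matrices of rank at most one in the space $A$ of symmetric matrices of size $m=r+1$. Let $I_j$ be the ideal of $j\times j$ minors. We use the classical resolution by complete quadrics \cite{Vain}, obtained by blowing up the strict transforms of the loci of rank at most $0,1,\dots,m-1$ in turn. The resulting divisors $E_0,\dots,E_{m-1}$ have simple normal crossings, the ideals $I_j$ become invertible, and
\[
\ord_{E_k}I_j=\max\{j-k,0\},\qquad a(E_k;A)=\binom{m-k+1}{2}=\sum_{j=1}^m\ord_{E_k}I_j .
\]
Here $E_1=E_X$ and $c=\binom m2$. For a small rational number $\varepsilon>0$ put
\[
\ga=I_2^{\,1+\varepsilon(c-1)}\cdot\prod_{j=3}^mI_j^{\,1-\varepsilon}.
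\]
Then $a(E_0;A,\ga)=1+O(\varepsilon)$ and $a(E_1;A,\ga)=0$, while $a(E_k;A,\ga)=\varepsilon\,a(E_k;A)$ for $k\geq2$. Hence $E_1$ is the only divisor over $A$ whose log discrepancy is not positive.
\end{proof}

\subsection{Sharpness}\label{sharp}

The quadric cone $X_{1,2}$ is MJ-canonical and has cotorsion. So the second part of Theorem \ref{main} fails for MJ-canonical singularities.

For the twisted cubic we have $\sigma=N=4$. Its cone $X_{1,3}$ is MJ-log canonical by Lemma \ref{conedisc}. It has torsion, and $H^1(\IP^3,\ki^2(2))\neq0$ by \cite{GR}. So the first part of Theorem \ref{main} fails for MJ-log canonical singularities, and Theorem \ref{cones} fails for $\sigma=N$.

It does not help to assume in addition that $X$ is Gorenstein and terminal in the usual sense. Let $X\subset\IA^{14}$ be the cone over the Lagrangian Grassmannian $LG(3,6)$. This is a Fano manifold of dimension six and index four, so $X$ is Gorenstein and terminal. It is cut out by quadrics and has codimension seven. Thus $\sigma=N$, and $X$ is MJ-log canonical.

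The variety $LG(3,6)$ is Legendrian \cite{LM}, which means that $X$ is Lagrangian for a symplectic form $\sum dx_i\wedge dy_i$ on $\IA^{14}$. Contracting with the Euler field, we see that
\[
\alpha=\sum_{i=1}^7(x_i\,dy_i-y_i\,dx_i)
\]
vanishes on the smooth locus of $X$. The only relations of degree two in $\Omega_X$ are differentials of quadrics. These are symmetric tensors, whereas $\alpha$ is alternating. Hence $\alpha$ is a non-zero torsion element.

Finally, let $X$ be the cone over $Y=\IP^1\times\IP^r$. The Euler sequence identifies the degree zero part of $H^2_\gm(\Omega_X)=H^1(X\setminus\{0\},\Omega_X)$ with $H^1(Y,\Omega_Y)/\IC\cdot c_1(\ko_Y(1))$, which is one-dimensional. Thus $h=3$, and $\Omega_X$ has depth exactly two at the vertex for every $r\geq1$. So even on MJ-terminal varieties, the number $h$ in Theorem \ref{general} cannot be replaced by the codimension of the singular locus.

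\end{document}
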